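\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[From Brakke's inequality to the strong solution]{From Brakke's inequality to the strong solution\\ with one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a family of hypersurfaces, given as the graph of a $C^{1,\alpha}$ function, which moves by $v=h+u^\perp$ in Brakke's sense with a forcing term $u\in L^{p,q}$. Mori, Tomimatsu and Tonegawa proved that the function is a strong solution of the corresponding PDE if its time derivative is a Radon measure, and Motegi removed this condition. We give a shorter proof, which does not need the condition either. The time derivative is identified by inserting one explicit non-negative test function into Brakke's inequality. This step uses neither a defect measure nor second derivatives, and it also works for Lipschitz graphs of any codimension and multiplicity.
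\end{abstract}

\maketitle

\section{Introduction}
A family $\{M_t\}$ of $k$-dimensional surfaces in $\R^n$ is a mean curvature flow with forcing term $u$ when its normal velocity is $v=h+u^\perp$. Here $h$ is the mean curvature vector and $u^\perp$ is the normal part of the vector field $u$. Since such flows form singularities, one is led to weak solutions. In the approach of Brakke \cite{Br}, to say that $v$ is the velocity means that
\begin{equation}\label{intro}
\frac{d}{dt}\int_{M_t}\phi\,d\mathcal H^k\le\int_{M_t}\big\{(\nabla\phi-\phi\,h)\cdot v+\partial_t\phi\big\}\,d\mathcal H^k
\end{equation}
holds distributionally for every test function $\phi\ge0$.

Weak as it is, this notion has a local regularity theory. Let $u$ be $L^p$ on $M_t$ and $L^q$ in time, where $p,q\in[2,\infty)$ and $\alpha:=1-k/p-2/q>0$. Kasai and Tonegawa \cite{KT} showed that a flow which is close in measure to a static plane is the graph of a parabolic $C^{1,\alpha}$ function $f$. For H\"older continuous $u$, Tonegawa \cite{To} showed that $f$ is a classical solution. For $u\in L^{p,q}$ one expects $\partial_tf,\nabla^2f\in L^{p,q}$. The obstacle is that \eqref{intro} is only an inequality, so that there is at first no equation to which the linear theory could be applied. The following theorem overcomes this obstacle for hypersurfaces.

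\begin{theorem}\label{brief}
Let $k=n-1$, and let $M_t$ be the graph of a $C^{1,\alpha}$ function $f(\cdot,t)$. If \eqref{intro} holds with $v=h+u^\perp$, where $h\in L^2$ and $u\in L^{p,q}$, then $\partial_tf$ and $\nabla^2f$ are locally in $L^{p,q}$, and $f$ solves $v=h+u^\perp$ almost everywhere.
\end{theorem}

Under the extra hypothesis that $\partial_tf$ is a signed Radon measure, this is the main theorem of Mori, Tomimatsu and Tonegawa \cite{MTT}. They use the Riesz representation theorem to turn \eqref{intro} into an equality with a defect measure. They then test with the signed distance from a mollified graph, and change variables by the nearest point projection. (Results of a related kind for sets of finite perimeter also assume bounded variation in space-time; see \cite[Theorem 1.2]{Ta}.)

Motegi \cite{Mo} removed the extra hypothesis and treated all codimensions, and his is the simplest earlier proof that we know. It also starts from the defect measure. Writing $J$ for the area element, he derives equations for $\partial_t(fJ)$ and $\partial_tJ$, and recovers $\partial_t f$ by a quotient rule for their mollifications. The passage to the limit requires $\nabla J\in L^2$, which comes from an elliptic estimate for $\nabla^2f$.

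The contribution of this paper is a more direct proof. For a smooth function $w$, we solve the ordinary differential equation $\partial_tg=w+(f-g)/\eps$ and test \eqref{intro} with the vertical distance from the graph of $g$, rounded off at zero. This test function is non-negative, so the inequality is used as it stands. In the limit $\eps\to0$ it shows that $\partial_tf$ is no farther from $w$, in a weighted $L^1$ norm, than the expected time derivative $J\,v\cdot\nu$ is. Since $w$ is arbitrary, the two coincide. The area element is only a weight here and is never differentiated. The rest of the proof is standard regularity theory, as in \cite{MTT,Mo}.

Several ideas come from earlier work. Testing with a function that almost vanishes on the surface is the idea of \cite{MTT}, and the vertical coordinate is used as a test function in \cite[Lemma 8.4]{KT} and \cite{Mo}. For $w=0$, the function $g$ is the exponential time regularization of Landes \cite{La}. The use of an absolute value and of an arbitrary comparison function is in the spirit of the methods of Kru\v zkov \cite{Kr} and Minty \cite{Mi}.

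Section \ref{results} contains the precise statements. The time derivative is identified in Section \ref{time}, and the proof of the main theorem is completed in Section \ref{second}. Section \ref{general}, which is not needed for the main theorem, extends the argument of Section \ref{time} to Lipschitz graphs of any codimension.

\section{Main results}\label{results}
\subsection{Basic notation}
Let $B_r^k$ be the open ball of radius $r$ about the origin of $\R^k$. Put $B_r:=B_r^{n-1}$ and $Q:=B_1\times(0,1)$, and let $\iint$ denote integration over $Q$ with respect to $dxdt$. Points of $\R^n=\R^{n-1}\times\R$ are written $(x,y)$, and vectors are split accordingly as $v=(v',v'')$. The symbol $\nabla$ is the gradient in all the space variables on which a function depends. We write $L^{p,q}(Q):=L^q((0,1);L^p(B_1))$ and sum over repeated indices.

\subsection{Setting of the problem}\label{setting}
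Fix $p,q\in[2,\infty)$. Let $f:Q\to\R$ be differentiable in $x$, and assume that
\begin{equation}\label{cont}
f\mbox{ and }\nabla f\mbox{ extend continuously to }\overline Q.
\end{equation}
This holds for the parabolic $C^{1,\alpha}$ functions considered in \cite{MTT}. Set
\[
M_t:=\{(x,f(x,t)):x\in B_1\},\qquad J:=\sqrt{1+|\nabla f|^2},\qquad \nu:=(-\nabla f,1)/J .
\]
Functions on the surfaces $M_t$ are regarded as functions on $Q$. Then $d\mathcal H^{n-1}=J\,dx$, and $J$ is bounded with $J\ge1$. We assume that $M_t$ has generalized mean curvature vector $h(\cdot,t)$ for a.e.~$t$. As recorded in \cite[Section 2.2]{MTT}, for such $t$ we then have
\begin{equation}\label{mc}
\int_{B_1}\frac{\nabla f}{J}\cdot\nabla\psi\,dx=-\int_{B_1}\psi\,h\cdot\nu\,dx\qquad\mbox{for all }\psi\in C^1_c(B_1).
\end{equation}
We assume that $h\in L^2(Q;\R^n)$ and $u\in L^{p,q}(Q;\R^n)$, so that
\[
v:=h+(u\cdot\nu)\nu\in L^2(Q;\R^n).
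\]
The last assumption is Brakke's inequality: for every non-negative $\phi\in C^1_c(B_1\times\R\times(0,1))$,
\begin{equation}\label{B}
0\le\iint\big\{(\nabla\phi-\phi\,h)\cdot v+\partial_t\phi\big\}\,J,
\end{equation}
where $\phi$ and its derivatives are evaluated at $(x,f(x,t),t)$. Compactness of the support in the $y$ direction is immaterial, since $\phi$ may be multiplied by a cutoff function of $y$ which equals $1$ near the range of $f$.

\subsection{Statement of main results}
\begin{theorem}\label{main}
In the setting of Section \ref{setting}, we have
\begin{equation}\label{class}
f\in L^q((s^2,1);W^{2,p}(B_{1-s}))\cap W^{1,q}((s^2,1);L^p(B_{1-s}))
\end{equation}
for every $s\in(0,1)$, and
\begin{equation}\label{pde}
\frac{\partial_tf}{\sqrt{1+|\nabla f|^2}}={\rm div}\Big(\frac{\nabla f}{\sqrt{1+|\nabla f|^2}}\Big)+u\cdot\nu\qquad\mbox{a.e.~in }Q.
\end{equation}
\end{theorem}

This contains Theorem \ref{brief} and \cite[Theorems 1.1 and 2.2]{MTT}. Nothing is assumed about $\partial_tf$, and no relation between $p$, $q$ and $n$ is needed.

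The identification of $\partial_tf$ holds in greater generality. In the next statement and in Section \ref{general}, $Q$ stands for $B^k_1\times(0,1)$, and $(x,y)$ and $(v',v'')$ refer to the splitting $\R^n=\R^k\times\R^{n-k}$.

\begin{theorem}\label{ext}
Let $1\le k<n$, and let $f\in C(\overline Q;\R^{n-k})$ be Lipschitz in $x$, uniformly in $t$. Let $\theta:Q\to[1,\infty)$ and $v:Q\to\R^n$ be measurable, with $(1+|v|)\theta\in L^1(Q)$. Suppose that there is a constant $K\ge0$ such that
\begin{equation}\label{L2}
0\le\iint(\nabla\phi\cdot v+\partial_t\phi)\,\theta+K\sup\phi
\end{equation}
for every non-negative $\phi\in C^1_c(B_1^k\times\R^{n-k}\times(0,1))$, the derivatives being evaluated at $(x,f(x,t),t)$. Then $f$ has the weak derivative $\partial_tf=v''-(\nabla f)v'$.
\end{theorem}

Brakke's inequality implies \eqref{L2}, with $\theta$ the product of the multiplicity and the area element, and with $K=\iint|h\cdot v|\,\theta$. For unit multiplicity, continuous $\nabla f$ and $h,v\in L^2$, the conclusion is due to Motegi \cite[Section 2.4]{Mo}.

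\section{Proof of Theorem \ref{main}: the time derivative}\label{time}

\begin{lemma}\label{key}
The function $f$ has the weak derivative $\partial_tf=V$ in $Q$, where
\[
V:=v''-v'\cdot\nabla f=J\,v\cdot\nu\in L^2(Q).
\]
\end{lemma}

\begin{proof}
Fix $w\in C^\infty_c(Q)$. For $\eps>0$ define
\begin{equation}\label{g}
g(x,t):=\frac1\eps\int_0^te^{(s-t)/\eps}\,(f+\eps w)(x,s)\,ds,\qquad\mbox{so that}\qquad\partial_tg-w=\frac{f-g}{\eps}.
\end{equation}
The kernel is an approximate identity in time. Hence \eqref{cont} shows that $g\in C^1(Q)$, and that $g\to f$ and $\nabla g\to\nabla f$ locally uniformly in $Q$ as $\eps\to0$.

Let $\psi\in C^1_c(Q;[0,1])$. We use in \eqref{B} the non-negative test function
\[
\phi(x,y,t):=\psi(x,t)\sqrt{|y-g(x,t)|^2+\eps^4}.
\]
Put $R:=\sqrt{|f-g|^2+\eps^4}$ and $\sigma:=(f-g)/R$, so that $|\sigma|\le1$. On the graph we have
\[
\phi=\psi R,\qquad \nabla\phi\cdot v+\partial_t\phi=\psi\,\sigma\,(v''-v'\cdot\nabla g-\partial_tg)+R\,(v'\cdot\nabla\psi+\partial_t\psi).
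\]
Therefore \eqref{B} gives
\begin{equation}\label{tested}
\iint\psi\,\sigma\,(\partial_tg-w)\,J\le\iint\psi\,|v''-v'\cdot\nabla g-w|\,J+\iint R\,(v'\cdot\nabla\psi+\partial_t\psi-\psi\,h\cdot v)\,J .
\end{equation}
The last integral tends to $0$ with $\eps$, because $R\to0$ uniformly on ${\rm spt}\,\psi$ and $h,v\in L^2(Q)$. On the left-hand side, \eqref{g} and $R\ge\max\{|f-g|,\eps^2\}$ yield
\begin{equation}\label{sign}
\sigma\,(\partial_tg-w)=\frac{|f-g|^2}{\eps R}=\frac R\eps-\frac{\eps^3}{R}\ge\frac{|f-g|}{\eps}-\eps=|\partial_tg-w|-\eps .
\end{equation}
Since $J\ge1$, it follows that
\begin{equation}\label{L1}
\limsup_{\eps\to0}\iint\psi\,|\partial_tg-w|\le\iint|V-w|\,J .
\end{equation}
Given $\chi\in C^1_c(Q;[-1,1])$, choose $\psi$ equal to $1$ on ${\rm spt}\,\chi$. An integration by parts and \eqref{L1} give
\[
\Big|\iint(f\,\partial_t\chi+w\,\chi)\Big|=\lim_{\eps\to0}\Big|\iint\chi\,(\partial_tg-w)\Big|\le\iint|V-w|\,J .
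\]
Letting $w\to V$ in $L^1(Q)$, we obtain $\iint(f\,\partial_t\chi+V\chi)=0$, which is the claim.
\end{proof}

\section{Proof of Theorem \ref{main}: the second order regularity}\label{second}
What remains is standard, and follows the same lines as \cite[Section 3]{MTT}. We begin with the usual difference quotient estimate (compare \cite[Section 7.11 and Theorem 8.8]{GT}).

\begin{lemma}\label{hess}
For every $r\in(0,1)$ we have $\nabla^2f\in L^2(B_r\times(0,1))$.
\end{lemma}

\begin{proof}
Let $A(\xi):=\xi/\sqrt{1+|\xi|^2}$. On the ball $|\xi|\le\sup|\nabla f|$ we have $\lambda I\le DA(\xi)\le I$ for some $\lambda>0$. Take $\eta\in C^\infty_c(B_1;[0,1])$ with $\eta=1$ on $B_r$, and let $D^\tau$ be a difference quotient in a space direction with small step $\tau$. For a.e.~$t$, the choice $\psi=-D^{-\tau}(\eta^2D^\tau f)$ in \eqref{mc} gives
\[
\int_{B_1}D^\tau\big(A(\nabla f)\big)\cdot\nabla(\eta^2D^\tau f)\,dx=\int_{B_1}(h\cdot\nu)\,D^{-\tau}(\eta^2D^\tau f)\,dx .
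\]
Put $X:=\|\eta\,D^\tau\nabla f\|_{L^2(B_1)}$ and $Y:=\|(D^\tau f)\nabla\eta\|_{L^2(B_1)}$. The identity implies
\[
\lambda X^2-2XY\le\|h(\cdot,t)\|_{L^2(B_1)}(X+2Y).
\]
As $\nabla f$ is bounded, $Y$ is bounded independently of $\tau$ and $t$. Thus $X^2\le C(1+\|h(\cdot,t)\|_{L^2(B_1)}^2)$, with $C$ independent of $\tau$ and $t$. Integrate in $t$ and let $\tau\to0$.
\end{proof}

We also need the maximal regularity theorem for linear equations with continuous coefficients. The following is a special case of \cite[Theorem 2.3]{DHP}; see also \cite{PS}. Write
\[
E_{p,q}:=W^{1,q}((0,1);L^p(B_1))\cap L^q((0,1);W^{2,p}(B_1)\cap W^{1,p}_0(B_1)).
\]

\begin{theorem}\label{linear}
Let $p,q\in(1,\infty)$, and let $(a_{ij})$ be continuous, symmetric and positive definite on $\overline Q$. For each $F\in L^{p,q}(Q)$ there is exactly one $z\in E_{p,q}$ with $\partial_tz-a_{ij}\partial_i\partial_jz=F$ and $z(\cdot,0)=0$.
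\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{hess} and \eqref{mc}, we have $h\cdot\nu={\rm div}(\nabla f/J)$ a.e. By Lemma \ref{key}, $\partial_tf=J(h\cdot\nu+u\cdot\nu)$. This proves \eqref{pde}, which the chain rule turns into
\[
\partial_tf-a_{ij}\partial_i\partial_jf=J\,u\cdot\nu,\qquad a_{ij}:=\delta_{ij}-\frac{\partial_if\,\partial_jf}{J^2}.
\]
By \eqref{cont}, these coefficients satisfy the hypotheses of Theorem \ref{linear}. Given $s\in(0,1)$, take $\zeta\in C_c^\infty(B_1\times(0,1])$ with $\zeta=1$ on $B_{1-s}\times(s^2,1)$. The two lemmas show that $\zeta f\in E_{2,2}$. This function vanishes near $t=0$ and solves $\partial_tz-a_{ij}\partial_i\partial_jz=F$ with
\[
F:=\zeta J\,u\cdot\nu+f\,(\partial_t\zeta-a_{ij}\partial_i\partial_j\zeta)-2a_{ij}\,\partial_i\zeta\,\partial_jf\in L^{p,q}(Q).
\]
Theorem \ref{linear} provides a solution $z\in E_{p,q}$ of the same problem. Since $p,q\ge2$, we have $E_{p,q}\subset E_{2,2}$, and uniqueness in $E_{2,2}$ gives $\zeta f=z$. This proves \eqref{class}.
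\end{proof}

\section{Proof of Theorem \ref{ext}}\label{general}
We repeat the proof of Lemma \ref{key} with $\R^{n-k}$-valued $w$, $g$, $\sigma$ and $\chi$. Products of such functions are read as inner products, $v'\cdot\nabla g$ is read as $(\nabla g)v'$, and $J$ is replaced by $\theta$. Two adjustments are needed.

The first concerns the term $K\sup\phi$. Let $m>0$ be an upper bound for $\phi$ on the graph. Choose $T\in C^1([0,\infty);[0,2m])$ with $T(s)=s$ for $s\le m$. Replacing $\phi$ by $T\circ\phi$ does not change the integral in \eqref{L2}, so \eqref{L2} holds with $2Km$ in place of $K\sup\phi$. Consequently \eqref{tested} holds with the term involving $h$ replaced by $2K\sup_{{\rm spt}\,\psi}R$, which again tends to $0$.

The second ensures that $g$ is of class $C^1$. Extend $f$ by composing it with the nearest point projection onto $\overline Q$, and mollify. This gives smooth maps $f_\eps$ such that $|f_\eps-f|\le\eps^2$ on $\overline Q$, the gradients $\nabla f_\eps$ are uniformly bounded, and $\nabla f_\eps\to\nabla f$ in $L^1(Q)$. Define $g$ by \eqref{g} with $f_\eps$ in place of $f$. Then $g\to f$ locally uniformly. The averaging operator in \eqref{g} is a contraction on $L^1(Q)$ and on $L^\infty(Q)$, and it converges strongly to the identity on $L^1(Q)$. Hence $\nabla g$ is uniformly bounded and tends to $\nabla f$ in measure, and dominated convergence gives
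\[
\iint|\nabla g-\nabla f|\,|v|\,\theta\to0 .
\]
Moreover, $\partial_tg-w=(f_\eps-g)/\eps$ differs from $(f-g)/\eps$ by at most $\eps$. Thus \eqref{sign} becomes
\[
\sigma\cdot(\partial_tg-w)\ge|\partial_tg-w|-3\eps .
\]

We arrive at \eqref{L1} with the weight $\theta$ and with $V:=v''-(\nabla f)v'$. Since $C_c^\infty(Q)$ is dense in $L^1(\theta\,dxdt)$ and $\theta\ge1$, the proof ends as before. \qed

\end{document}
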